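\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Self-consistent screening for membranes]{Anomalous elasticity for the self-consistent screening equations of crystalline membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the self-consistent screening equations for a thermally fluctuating elastic sheet have exactly one positive solution, for all elastic constants, all codimensions $d_c>0$ and all non-negative applied stresses. At zero stress we show that the renormalized bending rigidity and Young modulus are asymptotic to constant multiples of $|k|^{-\eta}$ and $|k|^{2-2\eta}$ as $k\to0$. Here $\eta$ is the exponent that Le Doussal and Radzihovsky obtained in 1992 from a power law ansatz; for a sheet in three-dimensional space, $\eta=4/(1+\sqrt{15})\approx0.821$. We also prove the anomalous Hooke law for these equations: a small stress of size $\lambda$, isotropic or not, produces a strain asymptotic to a non-zero multiple of $\lambda^{\eta/(2-\eta)}$. The main difficulty is that $\eta$ is not determined by scaling. We overcome it by rewriting the radial problem as a convolution system in $\R^6$, where it has a dissipation identity.
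\end{abstract}

\maketitle

\centerline{AMS subject classification: 45G15, 45M05, 74K20, 82B27}

\section{Introduction}

Let $\kappa$, $Y$, $d_c$ be positive numbers and let $\sigma$ be a symmetric, non-negative $2\times2$ matrix. We study the system
\begin{equation}\label{problem}
\begin{cases}
\kappa_R=\kappa+\hat\sigma+\B\Big(Y_R,\dfrac1{\kappa_R}\Big),\medskip\\
\dfrac1{Y_R}=\dfrac1Y+\dfrac{d_c}2\,\B\Big(\dfrac1{\kappa_R},\dfrac1{\kappa_R}\Big),
\end{cases}
\qquad\text{in }\R^2\setminus\{0\},
\end{equation}
where $\hat\sigma(k)=|k|^{-4}\,\sigma k\cdot k$ and, with $k\wedge q=k_1q_2-k_2q_1$,
\begin{equation*}
\B(f,g)(k)=\frac1{4\pi^2}\int_{\R^2}\frac{(k\wedge q)^4}{|k|^4|q|^4|k-q|^4}\,f(q)\,g(k-q)\,dq.
\end{equation*}
A \emph{solution} is a pair of even measurable functions $\kappa_R,Y_R:\R^2\setminus\{0\}\to(0,\infty)$ for which \eqref{problem} holds at every point.

System \eqref{problem} comes from the statistical mechanics of a thin elastic sheet, such as suspended graphene. After the in-plane displacements are eliminated, the F\"oppl--von K\'arm\'an energy of a height function $h:\R^2\to\R^{d_c}$ is, in units of the temperature,
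\begin{equation}\label{energy}
\frac12\int\Big[\kappa|\Delta h|^2+\sigma_{ab}\,\partial_ah\cdot\partial_bh+\frac Y4\big(P^T_{ab}(\partial_ah\cdot\partial_bh)\big)^2\Big]dx,
\qquad P^T_{ab}=\delta_{ab}-\frac{\partial_a\partial_b}{\Delta}.
\end{equation}
Here $\kappa$ is the bending rigidity, $Y$ the Young modulus and $\sigma$ the applied stress. One writes the two-point function of $h$ as $1/(\kappa_R(k)|k|^4)$ and the screened interaction as $Y_R(k)$. If vertex corrections are dropped, the Dyson equations for these two functions become \eqref{problem}. This closure is the self-consistent screening approximation, introduced by Bray \cite{Bray} for spin systems and by Le Doussal and Radzihovsky \cite{LR1,LR2} for membranes.

Nelson and Peliti \cite{NP} predicted that thermal fluctuations make the bending rigidity diverge at long wavelengths, and Aronovitz and Lubensky \cite{AL} that they make the elastic moduli vanish. Le Doussal and Radzihovsky took $\sigma=0$, deleted the terms $\kappa$ and $1/Y$ from \eqref{problem}, and looked for pure powers $\kappa_R\propto|k|^{-\eta}$, $Y_R\propto|k|^{2-2\eta}$. The ansatz is consistent when $d_c\,\eta(4-\eta)=8(1-\eta^2)$, that is, for
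\begin{equation}\label{eta}
\eta=\frac{4}{d_c+\sqrt{16-2d_c+d_c^2}}\in(0,1).
\end{equation}
The value $\eta\approx0.821$ for $d_c=1$ is a standard reference for simulations and experiments; see the surveys \cite{LR2,Mouhanna}, and \cite{Gazit} for a second order version of the computation. The equations with the bare terms retained have been solved numerically, in \cite{ZRFK} for a free sheet and in \cite{RFZK} for a stretched one. To our knowledge, however, it has not been proved that \eqref{problem} has a solution, that the solution is unique, or that it approaches a power law.

We settle these three questions. Set
\begin{equation}\label{beta}
k_0=\frac{\sqrt Y}{\kappa},\qquad
\beta=\frac{4\pi}{3}\,\eta(4-\eta)\,\frac{\Gamma(2-\frac\eta2)^2\,\Gamma(1+\eta)}{\Gamma(1+\frac\eta2)^2\,\Gamma(2-\eta)}.
\end{equation}

\begin{theorem}\label{thm1}
For all $\kappa,Y,d_c>0$ and $\sigma\geq0$, system \eqref{problem} has exactly one solution $(\kappa_R^\sigma,Y_R^\sigma)$. For $\sigma=0$ it is smooth and radially symmetric, and as $k\to0$,
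\begin{equation*}
\kappa_R^0(k)=A\,\kappa\Big(\frac{|k|}{k_0}\Big)^{-\eta}(1+o(1)),\qquad
Y_R^0(k)=\beta A^2\,Y\Big(\frac{|k|}{k_0}\Big)^{2-2\eta}(1+o(1)),
\end{equation*}
where $\eta$ is given by \eqref{eta} and $A>0$ depends only on $d_c$.
\end{theorem}

An applied stress flattens part of the thermal corrugation. The resulting strain is the sum of the classical term, which is linear in $\sigma$, and of
\begin{equation}\label{strain}
\e(\sigma)=\frac{d_c}{8\pi^2}\int_{\R^2}\frac{k\otimes k}{|k|^4}\Big(\frac1{\kappa_R^0(k)}-\frac1{\kappa_R^\sigma(k)}\Big)dk,
\end{equation}
see \cite[Section III]{BGKKLM}. Scaling arguments \cite{GDLP,GKM} predict that \eqref{strain} has order $|\sigma|^{\eta/(2-\eta)}$, so that the response is nonlinear for arbitrarily small loads. It is also predicted in \cite{BGKKLM} that the Poisson ratio in this regime depends only on $d_c$. We prove both statements for \eqref{problem}.

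\begin{theorem}\label{thm2}
Let $\sigma\geq0$, $\sigma\neq0$. Then the integral \eqref{strain} converges absolutely, and there is a symmetric matrix $\e_*(\sigma)$, depending only on $\sigma$ and $d_c$, such that
\begin{equation*}
\e(\lambda\sigma)=\frac1\kappa\Big(\frac{\kappa\lambda}{Y}\Big)^{\frac{\eta}{2-\eta}}\big(\e_*(\sigma)+o(1)\big)\quad\text{as }\lambda\to0^+,
\qquad \tr\big(\sigma\,\e_*(\sigma)\big)>0.
\end{equation*}
In particular, for the uniaxial stress $\sigma=\operatorname{diag}(1,0)$, the Poisson ratio $-\e_{22}(\lambda\sigma)/\e_{11}(\lambda\sigma)$ has a finite limit that does not depend on $\kappa$ or $Y$.
\end{theorem}

Both theorems concern the closed system \eqref{problem}. We make no claim about the Gibbs measure of \eqref{energy}, whose exponent is not expected to be exactly \eqref{eta}.

The central point is the behavior as $k\to0$ when $\sigma=0$. Without its bare terms, the system is invariant under $(\kappa_R,Y_R)\mapsto(c\kappa_R,c^2Y_R)$. Consequently, size estimates only show that $Y_R/(\kappa_R^2|k|^2)$ stays between two positive constants. They do not identify $\eta$, and they exclude neither oscillations in $\log|k|$ nor logarithmic factors.

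In the variable $t=\log|k|$ we have a nonlocal system on the line. We show that a non-negative dissipation has finite integral in $t$ and deduce convergence from this. Ao, Chan, Gonz\'alez and Wei \cite{ACGW} use this scheme for the supercritical fractional Lane--Emden equation, with a Hamiltonian obtained in \cite{ACDFGW} from an extension problem. Our nonlocal operator is bilinear and the identity has a different source. On radial functions $\B$ is a convolution in $\R^6$, a dimension shift of the kind known for Feynman integrals \cite{Tarasov}. The Laplacian of a triple convolution can be placed on any one of the three factors, and after the equation is used each choice gives a \emph{local} expression in the logarithmic derivatives of $\kappa_R$ and $Y_R$. Together with a Pohozaev identity this yields the dissipation. On pure powers the symmetry between the factors reduces to the equation for $\eta$; compare the extremal principle for exponents in \cite{FW}.

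The remaining statements rest on convexity. As in the scaling problem for non-negative tensors \cite{FL}, the logarithms of the unknowns minimize a convex functional. This gives uniqueness without radial symmetry. For Theorem \ref{thm2} we prove a Hardy type inequality for the functional and pass to the limit after rescaling. The condition $\eta<1$ is what makes the short wavelengths negligible in \eqref{strain}.

\medskip

The plan is the following. Section \ref{section:existence} constructs a radial solution for $\sigma=0$, and Section \ref{section:asymptotics} determines its behavior at the origin. Theorem \ref{thm1} is proved in Section \ref{section:convexity}. Sections \ref{section:estimates} and \ref{section:hooke} treat small stresses and contain the proof of Theorem \ref{thm2}.

\section{Existence of a radial solution}\label{section:existence}

A pair $(\tilde\kappa,\tilde Y)$ solves \eqref{problem} with data $(1,1,\kappa\sigma/Y)$ if and only if $\big(\kappa\tilde\kappa(k/k_0),Y\tilde Y(k/k_0)\big)$ solves it with data $(\kappa,Y,\sigma)$. This change multiplies \eqref{strain} by $1/\kappa$. So we assume from now on that $\kappa=Y=1$, and we put
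\begin{equation*}
f_1=f_2=\frac1{\kappa_R},\quad f_3=Y_R,\qquad n_1=n_2=1,\quad n_3=\frac2{d_c},\qquad b_1=b_2=1+\hat\sigma,\quad b_3=1.
\end{equation*}
Throughout the paper $\{i,j,l\}=\{1,2,3\}$. The system becomes
\begin{equation}\label{system}
f_i\,\B(f_j,f_l)=n_i(1-b_if_i),\qquad i=1,2,3.
\end{equation}
We regard radial functions as functions of $r=|k|$ and write $D=r\partial_r$, $dt=dr/r$. The letters $c,C$ denote positive constants, and $X\asymp X'$ means $cX'\leq X\leq CX'$. The aim of this section is to prove:

\begin{proposition}\label{prop:existence}
For $\sigma=0$, system \eqref{system} has a smooth radial solution with $f_1=f_2$ and $0<f_i\leq1$, such that:
\begin{itemize}
\item[\emph{i.}] the functions $a_i:=Df_i/f_i$ take values in $[0,2]$, and $Da_i$, $D^2a_i$ are bounded;
\item[\emph{ii.}] the function $P:=r^{-2}f_1f_2f_3$ satisfies $P\leq C$ on $(0,\infty)$ and $P\geq c$ on $(0,1]$;
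\item[\emph{iii.}] $f_i(r)\leq Cr^\delta$ for some $\delta\in(0,1]$.
\end{itemize}
\end{proposition}

We begin with some properties of $\B$. A \emph{triangle} is a triple $p=(p_1,p_2,p_3)$ of vectors in $\R^2$ with sum zero. The measure $dp=dp_1dp_2$ on triangles and the kernel
\begin{equation*}
W(p)=\frac{(p_1\wedge p_2)^4}{4\pi^2|p_1|^4|p_2|^4|p_3|^4}
\end{equation*}
are invariant under permutations of the sides. The kernel of $\B$ is $W(q,k-q,-k)$, so for even non-negative functions $g_i$,
\begin{equation}\label{trilinear}
\int W(p)\,g_1(p_1)g_2(p_2)g_3(p_3)\,dp=\int_{\R^2}g_i\,\B(g_j,g_l)\,dk.
\end{equation}
Since $|p_1\wedge p_2|$ is at most the product of any two side lengths,
\begin{equation}\label{W-upper}
W(p)\leq m(p)^{-4},\qquad m(p):=\max_i|p_i|.
\end{equation}
In the other direction,
\begin{equation}\label{W-lower}
W(q,k-q,-k)\geq c|q|^{-4}\quad\text{for }q\in\mathcal C(k):=\big\{|q|\geq2|k|,\ |k\wedge q|\geq\tfrac12|k||q|\big\}.
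\end{equation}

Now let $f,g$ be radial, and define $F(x)=|x|^{-4}f(|x|)$, $G(x)=|x|^{-4}g(|x|)$ for $x\in\R^6$. For $k=(r,0)$ we have $(k\wedge q)^4/|k|^4=q_2^4$, which is the weight of polar coordinates in $\R^5$. As $|\mathbb S^4|=8\pi^2/3$, we get
\begin{equation}\label{lift}
\B(f,g)(|x|)=\frac3{16\pi^4}\,(F*G)(x),\qquad x\in\R^6\setminus\{0\}.
\end{equation}
Set
\begin{equation*}
\phi(a)=a(4-a),\qquad \gamma(a)=\frac{\Gamma(1+\frac a2)}{\Gamma(2-\frac a2)}.
\end{equation*}
By \eqref{lift} and the composition formula for Riesz kernels \cite[Chapter V, \S1]{Stein},
\begin{equation}\label{powers}
\B(r^{\alpha_1},r^{\alpha_2})=\frac3{4\pi}\,\frac{\gamma(\alpha_1)\gamma(\alpha_2)\gamma(\alpha_3)}{\phi(\alpha_3)}\,r^{-\alpha_3}
\quad\text{if }\alpha_1,\alpha_2\geq0,\ \alpha_3:=2-\alpha_1-\alpha_2>0.
\end{equation}
In particular $\B(1,1)=\frac3{16\pi}r^{-2}$. Every solution of \eqref{system} has $f_i\leq1$, and hence
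\begin{equation}\label{apriori}
1\leq\frac1{f_i(k)}\leq1+\frac{M_\sigma}{|k|^2},\qquad M_\sigma:=\|\sigma\|+\frac3{16\pi}\max\Big\{1,\frac{d_c}2\Big\}.
\end{equation}

We look for $1/f_i$, as a function of $s=r^2$, in the convex cone $\mathcal S$ of Stieltjes functions. These are the finite functions on $(0,\infty)$ of the form
\begin{equation}\label{stieltjes}
K(s)=K_\infty+\int_{[0,\infty)}\frac{\varrho(d\tau)}{s+\tau},
\end{equation}
with $K_\infty\geq0$ and $\varrho$ a non-negative measure. We use two standard facts \cite[Theorems 2.2, 6.2 and 7.3]{SSV}: the cone $\mathcal S$ is closed under pointwise limits, and $1/(sK(s))$ belongs to $\mathcal S$ whenever $K\in\mathcal S\setminus\{0\}$.

\begin{lemma}\label{lem:stieltjes}
Let $K,\tilde K\in\mathcal S$ with $K,\tilde K\geq1$, and let $f(r)=1/K(r^2)$, $g(r)=1/\tilde K(r^2)$. Then the function $s\mapsto\B(f,g)(\sqrt s)$ belongs to $\mathcal S$.
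\end{lemma}

We first use the lemma and prove it afterwards.

\begin{proof}[Proof of Proposition \ref{prop:existence}]
{\bf Step 1:} existence and \emph{i}. Let $X=\{K\in\mathcal S:1\leq K(s)\leq1+M_0/s\}$. By \eqref{stieltjes} we have $0\leq-sK'\leq K$, so $X$ is convex and compact for locally uniform convergence. Given $(K_1,K_3)\in X^2$, put $f_i(r)=1/K_i(r^2)$ and consider
\begin{equation*}
(K_1,K_3)\mapsto\Big(1+\B(f_1,f_3)(\sqrt s),\ 1+\frac{d_c}2\B(f_1,f_1)(\sqrt s)\Big).
\end{equation*}
This maps $X^2$ into itself, by Lemma \ref{lem:stieltjes} and the value of $\B(1,1)$. It is continuous by dominated convergence and the compactness of $X$. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{system}. Differentiating \eqref{stieltjes} with $D=2s\partial_s$ gives $0\leq-DK\leq2K$ and $|D^2K|+|D^3K|\leq CK$. This proves \emph{i}.

\medskip

{\bf Step 2:} comparison with a one-dimensional integral. We claim that
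\begin{equation}\label{comparison}
\B(f_j,f_l)(r)\asymp I_i(r):=\int_r^\infty f_j(\rho)f_l(\rho)\,\frac{d\rho}{\rho^3}.
\end{equation}
By \emph{i}, each $f_i$ is non-decreasing and $f_i(2r)\leq4f_i(r)$. In particular $r^{-2}f_jf_l\leq2I_i$. Let $|k|=r$ and $\rho=\max\{r,|q|\}$. By \eqref{W-upper}, the integrand of $\B(f_j,f_l)(k)$ is at most $4\rho^{-4}f_j(\rho)f_l(\rho)$, and the upper bound follows. For $q\in\mathcal C(k)$ the integrand is at least $c|q|^{-4}(f_jf_l)(|q|/2)$ by \eqref{W-lower}, which gives the lower bound.

\medskip

{\bf Step 3:} proof of \emph{ii} and \emph{iii}. Let $J_i=1+I_i$. From \eqref{system} and \eqref{comparison} we have $f_iJ_i\asymp1$. Therefore $P\leq2f_iI_i\leq C$, and
\begin{equation}\label{DJ}
-D\log J_i=\frac{P}{f_iJ_i}\asymp P.
\end{equation}
The function $\tilde P=(r^2J_1J_2J_3)^{-1}$ satisfies $\tilde P\asymp P$ and, by \eqref{DJ},
\begin{equation*}
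D\log\tilde P\leq-2+C_1\tilde P
\end{equation*}
for some $C_1>0$. If $\tilde P(r_0)<2/C_1$, then $\tilde P$ decreases on $[r_0,\infty)$. Thus $\tilde P\geq\min\{2/C_1,\tilde P(1)\}$ on $(0,1]$, which completes \emph{ii}. Now \eqref{DJ} gives $-D\log J_i\geq\delta$ on $(0,1]$ for some $\delta\in(0,1]$. Hence $J_i\geq r^{-\delta}$, and \emph{iii} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stieltjes}]
The Stieltjes function $1/(sK(s))$ vanishes at infinity, so it equals $\int(s+\tau)^{-1}\varrho(d\tau)$ for some $\varrho\geq0$. With $s=|x|^2$,
\begin{equation*}
F(x)=\int\frac{\varrho(d\tau)}{s(s+\tau)}=\int\!\!\int_0^1\frac{dy\,\varrho(d\tau)}{(|x|^2+y\tau)^2}.
\end{equation*}
Thus $F$, and likewise $G$, is a non-negative superposition of the functions $\Phi_\tau(x)=(|x|^2+\tau)^{-2}$, $\tau\geq0$. We use Feynman's formula and an elementary integral,
\begin{equation*}
\frac1{U^2V^2}=6\int_0^1\frac{y(1-y)\,dy}{(yU+(1-y)V)^4},\qquad \int_{\R^6}\frac{dx}{(|x|^2+\tau)^4}=\frac{\pi^3}{6\tau}.
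\end{equation*}
After completing the square they give
\begin{equation*}
(\Phi_\tau*\Phi_{\tau'})(x)=\pi^3\int_0^1\frac{dy}{|x|^2+\frac{\tau}{1-y}+\frac{\tau'}{y}}.
\end{equation*}
By \eqref{lift} and Tonelli's theorem, $\B(f,g)(\sqrt s)$ has the form \eqref{stieltjes}. It is finite because $f,g\leq1$.
\end{proof}

\section{A dissipation identity and the behavior at the origin}\label{section:asymptotics}

Let $\eta_1=\eta_2=\eta$ and $\eta_3=2-2\eta$. These numbers lie in $(0,2)$, and the equation defining $\eta$ says that
\begin{equation}\label{eta-relations}
\eta_1+\eta_2+\eta_3=2,\qquad n_i\,\phi(\eta_i)=\phi(\eta),\quad i=1,2,3.
\end{equation}
By \eqref{powers} and \eqref{beta} it follows that
\begin{equation}\label{homogeneous}
\beta\,r^{\eta_i}\B(r^{\eta_j},r^{\eta_l})=n_i,\qquad i=1,2,3.
\end{equation}
This is the power law solution of \cite{LR1}. We show that our solution converges to it.

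\begin{proposition}\label{prop:asymptotics}
For the solution of Proposition \ref{prop:existence}, the limits $A_i=\lim_{r\to0}r^{-\eta_i}f_i(r)$ exist in $(0,\infty)$, and $A_1A_2A_3=\beta$.
\end{proposition}

The proof is based on two exact identities for $\B$. We write $\phi(D)=4D-D^2$.

\begin{lemma}\label{lem:identity}
Let $g_1,g_2,g_3\in\mathcal C_c^\infty(0,\infty)$. Then the number
\begin{equation}\label{identity1}
\Lambda=\int\B(g_j,g_l)\,\phi(D)g_i\,dt
\end{equation}
does not depend on $i$, and
\begin{equation}\label{identity2}
\sum_{i=1}^3\int\B(g_j,g_l)\,D\phi(D)g_i\,dt=2\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_i(x)=|x|^{-4}g_i(|x|)\in\mathcal C_c^\infty(\R^6)$. On radial functions in $\R^6$ we have $\Delta=r^{-2}D(D+4)$, so $-\Delta G_i=r^{-6}\phi(D)g_i$. Using \eqref{lift} and $|\mathbb S^5|=\pi^3$, the right hand side of \eqref{identity1} equals
\begin{equation*}
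-\frac3{16\pi^7}\int_{\R^6}(G_j*G_l)\,\Delta G_i\,dx=-\frac3{16\pi^7}\,\Delta(G_1*G_2*G_3)(0).
\end{equation*}
Hence $\Lambda=\Lambda(g_1,g_2,g_3)$ is a symmetric trilinear form. Next, $W$ is homogeneous of degree $-4$, so
\begin{equation}\label{B-scaling}
\B\big(g_j(\lambda\,\cdot),g_l(\lambda\,\cdot)\big)(r)=\lambda^2\,\B(g_j,g_l)(\lambda r).
\end{equation}
Thus replacing each $g_i$ by $g_i(\lambda\,\cdot)$ multiplies $\Lambda$ by $\lambda^2$. Differentiating at $\lambda=1$,
\begin{equation*}
\Lambda(Dg_1,g_2,g_3)+\Lambda(g_1,Dg_2,g_3)+\Lambda(g_1,g_2,Dg_3)=2\Lambda(g_1,g_2,g_3).
\end{equation*}
Writing the $i$-th term by means of \eqref{identity1} with the index $i$ gives \eqref{identity2}.
\end{proof}

We apply the lemma to truncations of the solution. Fix a smooth $\chi:(0,\infty)\to[0,1]$ with $\chi=0$ on $(0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $\ve\in(0,1)$ let
\begin{equation*}
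\chi_\ve(r)=\chi(r/\ve)\,\chi(1/r),\qquad \omega_i^\ve=n_i-f_i\,\B(\chi_\ve f_j,\chi_\ve f_l).
\end{equation*}
The cut-off $\chi_\ve$ equals $1$ on $[\ve,1]$ and is supported in $[\ve/2,2]$.

\begin{lemma}\label{lem:error}
For all $r>0$ and $\ve\in(0,1)$ we have $0\leq\omega_i^\ve(r)\leq C\big(r^\delta+(\ve/r)^\delta\big)$.
\end{lemma}

\begin{proof}
By \eqref{system},
\begin{equation*}
\omega_i^\ve=n_if_i+f_i\big[\B(f_j,f_l)-\B(\chi_\ve f_j,\chi_\ve f_l)\big].
\end{equation*}
So $0\leq\omega_i^\ve\leq n_i$, and we may assume $\ve\leq r=|k|\leq1$. Only two regions contribute to the bracket. The region $\min\{|q|,|k-q|\}\leq\ve$ has area at most $2\pi\ve^2$, and there $W\leq r^{-4}$ and $|q|,|k-q|\leq2r$. It contributes at most $C\ve^2r^{-4}f_j(r)f_l(r)$. The region $\max\{|q|,|k-q|\}\geq1$ contributes at most $C$, by \eqref{W-upper}. Hence $\omega_i^\ve\leq Cf_i+C(\ve/r)^2P$, and we conclude by Proposition \ref{prop:existence}.
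\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asymptotics}]
{\bf Step 1:} the dissipation is finite. Below, $O(1)$ means bounded uniformly in $\ve$. We have
\begin{equation*}
\phi(D)(\chi_\ve f_i)=f_i\,h_i^\ve,\qquad D\phi(D)(\chi_\ve f_i)=f_i\,(D+a_i)h_i^\ve,
\end{equation*}
where
\begin{equation}\label{h}
h_i^\ve=\big(\phi(a_i)-Da_i\big)\chi_\ve+(4-2a_i)D\chi_\ve-D^2\chi_\ve.
\end{equation}
The functions $h_i^\ve$ and $(D+a_i)h_i^\ve$ are uniformly bounded and supported in $[\ve/2,2]$. On this interval $\int\omega_i^\ve\,dt=O(1)$, by Lemma \ref{lem:error}. Integrating by parts the terms $\chi_\ve Da_i$ and $\chi_\ve a_iDa_i$, we find
\begin{equation*}
\int h_i^\ve\,dt=\int\chi_\ve\phi(a_i)\,dt-\int a_iD\chi_\ve\,dt,\qquad
\int(D+a_i)h_i^\ve\,dt=\int\chi_\ve\,a_i\phi(a_i)\,dt+O(1).
\end{equation*}
Take $g_i=\chi_\ve f_i$ in Lemma \ref{lem:identity}, and call $\Lambda^\ve$ the resulting number. Since $f_i\B(g_j,g_l)=n_i-\omega_i^\ve$, identity \eqref{identity1} reads
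\begin{equation}\label{first}
n_i\int\chi_\ve\phi(a_i)\,dt=\Lambda^\ve+R_i^\ve,\qquad R_i^\ve:=n_i\int a_iD\chi_\ve\,dt+\int\omega_i^\ve h_i^\ve\,dt=O(1),
\end{equation}
for each $i$, and \eqref{identity2} reads
\begin{equation}\label{second}
\sum_in_i\int\chi_\ve\,a_i\phi(a_i)\,dt=2\Lambda^\ve+O(1).
\end{equation}
Moreover $\sum_i(a_i-\eta_i)=D\log P$, and $\log P$ is bounded on $(0,2]$. Thus
\begin{equation}\label{third}
\int\chi_\ve\sum_i(a_i-\eta_i)\,dt=-\int\log P\;D\chi_\ve\,dt=O(1).
\end{equation}
Define the dissipation
\begin{equation*}
\mathcal D:=\sum_in_i(a_i-\eta_i)\big(\phi(a_i)-\phi(\eta_i)\big)=\sum_in_i(4-a_i-\eta_i)(a_i-\eta_i)^2.
\end{equation*}
By \eqref{eta-relations},
\begin{equation*}
\mathcal D=\sum_in_ia_i\phi(a_i)-\sum_i\eta_i\,n_i\phi(a_i)-\phi(\eta)\sum_i(a_i-\eta_i).
\end{equation*}
Multiply by $\chi_\ve$, integrate, and use \eqref{first}--\eqref{third}. The terms with $\Lambda^\ve$ cancel because $\sum_i\eta_i=2$, and we are left with $\int\chi_\ve\mathcal D\,dt=O(1)$. Since $4-a_i-\eta_i\geq2-\eta_i>0$, this gives
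\begin{equation}\label{L2}
\int_0^1(a_i-\eta_i)^2\,\frac{dr}r<\infty,\qquad i=1,2,3.
\end{equation}
As $Da_i$ and $D^2a_i$ are bounded, it follows that
\begin{equation}\label{a-limit}
a_i(r)\to\eta_i,\qquad Da_i(r)\to0\qquad\text{as }r\to0.
\end{equation}

\medskip

{\bf Step 2:} the limit of $P$. Let $f_i^\ve(\rho)=f_i(\ve\rho)/f_i(\ve)$. By \eqref{a-limit}, $f_i^\ve(\rho)\to\rho^{\eta_i}$ as $\ve\to0$. Fix $\alpha>0$ with $2\alpha<\min_i\eta_i$. Since $a_i\leq\eta_i+\alpha$ near the origin and $f_i$ is non-decreasing and bounded,
\begin{equation}\label{potter}
f_i^\ve(\rho)\leq C\max\{1,\rho\}^{\eta_i+\alpha}.
\end{equation}
We have $\eta_j+\eta_l+2\alpha<2$, so \eqref{W-upper} and \eqref{potter} allow us to use dominated convergence in $\B(f_j^\ve,f_l^\ve)$. By \eqref{B-scaling}, equation \eqref{system} at $r=\ve$ is
\begin{equation*}
P(\ve)\,\B(f_j^\ve,f_l^\ve)(1)=n_i\big(1-f_i(\ve)\big).
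\end{equation*}
Comparing the limit with \eqref{homogeneous}, we obtain $P(\ve)\to\beta$.

\medskip

{\bf Step 3:} the remainders $R_i^\ve$ converge as $\ve\to0$. For $\int a_iD\chi_\ve\,dt$ this follows from \eqref{a-limit}. We split $\int\omega_i^\ve h_i^\ve\,dt$ at $r=\sqrt\ve$. On $[\sqrt\ve,2]$ the integrand is bounded by $Cr^\delta$, by Lemma \ref{lem:error}, and it converges for each fixed $r$. So this part converges.

In the other part we put $r=\ve\rho$, $\rho\in[\frac12,\ve^{-1/2}]$. There the integrand is bounded by $C\rho^{-\delta}$. For fixed $\rho$, the factor $h_i^\ve(\ve\rho)$ converges by \eqref{h} and \eqref{a-limit}. Also, as in Step 2,
\begin{equation*}
\omega_i^\ve(\ve\rho)=n_i-P(\ve)f_i^\ve(\rho)\,\B\big(\chi_\ve(\ve\,\cdot)f_j^\ve,\chi_\ve(\ve\,\cdot)f_l^\ve\big)(\rho)
\to n_i-\beta\rho^{\eta_i}\B(\chi r^{\eta_j},\chi r^{\eta_l})(\rho).
\end{equation*}
Hence this part converges too.

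\medskip

{\bf Step 4:} the amplitudes. Let $U_i(\ve)=\int\chi_\ve(a_i-\eta_i)\,dt$, so that $U_1=U_2$. Subtract \eqref{first} for $i=3$ from \eqref{first} for $i=1$, and insert
\begin{equation*}
\phi(a_i)=\phi(\eta_i)+(4-2\eta_i)(a_i-\eta_i)-(a_i-\eta_i)^2.
\end{equation*}
The constant terms cancel by \eqref{eta-relations}, and the integrals of the quadratic terms converge by \eqref{L2}. In view of Step 3,
\begin{equation*}
n_1(4-2\eta_1)\,U_1(\ve)-n_3(4-2\eta_3)\,U_3(\ve)
\end{equation*}
has a finite limit as $\ve\to0$. So does $2U_1(\ve)+U_3(\ve)$, by \eqref{third} and Step 2. These two linear forms are independent, and therefore each $U_i(\ve)$ converges. By \eqref{a-limit}, up to a constant and a term $o(1)$, $U_i(\ve)$ equals
\begin{equation*}
\int_\ve^1(a_i-\eta_i)\,\frac{dr}r=\log f_i(1)-\log\big(\ve^{-\eta_i}f_i(\ve)\big).
\end{equation*}
Thus the limits $A_i$ exist in $(0,\infty)$. Their product is $\lim_{r\to0}P=\beta$.
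\end{proof}

From now on this solution is denoted by $f^0$, and we write
\begin{equation}\label{theta}
f_i^0(k)=A_i|k|^{\eta_i}\theta_i(k).
\end{equation}
The functions $\theta_i$ are bounded on $\R^2$, bounded away from zero on bounded sets, and tend to $1$ at the origin.

\section{Convexity and the proof of Theorem \ref{thm1}}\label{section:convexity}

Let $\sigma\geq0$ be arbitrary. We look for solutions of the form $f_i=f_i^0e^{w_i}$. Let $\A$ be the vector space of triples $w=(w_1,w_2,w_3)$ of even measurable functions such that $w_1=w_2$ and
\begin{equation*}
|w_i(k)|\leq C_w\log\big(1+|k|^{-2}\big)
\end{equation*}
for some constant $C_w$. This space is invariant under dilations and is contained in $L^2(\R^2)^3$. By \eqref{apriori}, every solution corresponds to some $w\in\A$. Set
\begin{equation*}
\psi(x)=e^x-1-x,\qquad \bar w(p)=\sum_iw_i(p_i),\qquad d\mu=W(p)\prod_if_i^0(p_i)\,dp,
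\end{equation*}
and define
\begin{equation}\label{functional}
\begin{split}
\Q(w)&=\int\psi(\bar w)\,d\mu+\sum_in_i\int_{\R^2}f_i^0\,\psi(w_i)\,dk,\\
E_\sigma(w)&=\Q(w)+2\int_{\R^2}\hat\sigma f_1^0\,(e^{w_1}-1)\,dk.
\end{split}
\end{equation}
The last integrand is bounded below by $-\hat\sigma f_1^0\min\{1,|w_1|\}$, which is integrable by \eqref{theta}. Hence $E_\sigma:\A\to(-\infty,+\infty]$ is well defined and convex, and $E_\sigma(0)=0$. The second term of $\Q$ makes it strictly convex on the set where it is finite.

\begin{proposition}\label{prop:convex}
For every $\sigma\geq0$, system \eqref{system} has exactly one even positive solution $f^\sigma$ with $f_1^\sigma=f_2^\sigma$. The triple $w_i=\log(f_i^\sigma/f_i^0)$ minimizes $E_\sigma$ on $\A$.
\end{proposition}

\begin{proof}
For $w,v\in\A$ and $f_i=f_i^0e^{w_i}$, differentiation of the integrands in \eqref{functional} gives the expression
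\begin{equation*}
E_\sigma'(w)v:=\int(e^{\bar w}-1)\,\bar v\,d\mu+\sum_in_i\int(f_i-f_i^0)v_i\,dk+2\int\hat\sigma f_1v_1\,dk.
\end{equation*}
By \eqref{trilinear} and the equation for $f^0$,
\begin{equation}\label{derivative}
E_\sigma'(w)v=\sum_i\int\big[f_i\B(f_j,f_l)-n_i(1-b_if_i)\big]v_i\,dk,
\end{equation}
provided that the functions
\begin{equation}\label{weights}
f_i\B(f_j,f_l),\qquad 1-f_i^0,\qquad |f_i-f_i^0|,\qquad (b_i-1)f_i
\end{equation}
are integrable against $|v_i|$. In that case all the integrals converge absolutely.

\medskip

{\bf Step 1:} minimality and uniqueness. Let $f$ be a solution. By \eqref{system} and \eqref{apriori}, the functions \eqref{weights} are at most $C\min\{1,|k|^{-2}\}$. Therefore $E_\sigma'(w)v=0$ for every $v\in\A$. Integrating the tangent line inequality for each integrand in \eqref{functional}, we obtain $E_\sigma(w+v)\geq E_\sigma(w)$. So $w$ is a minimizer, and $E_\sigma(w)\leq0$. By strict convexity two solutions agree almost everywhere, and then everywhere by \eqref{problem}.

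\medskip

{\bf Step 2:} existence. Let $\mathcal K$ be the set of $w\in\A$ for which $f_i=f_i^0e^{w_i}$ satisfies \eqref{apriori}. It is a closed, bounded, convex subset of $L^2(\R^2)^3$ containing $0$. By Fatou's lemma $E_\sigma$ is lower semicontinuous on $\mathcal K$. Being convex, it is also weakly lower semicontinuous, so it has a minimizer $w\in\mathcal K$. Put
\begin{equation*}
\tilde f_i=\big(b_i+n_i^{-1}\B(f_j,f_l)\big)^{-1},\qquad v_i=\one_{\{1/R\leq|k|\leq R\}}\log\frac{\tilde f_i}{f_i},\qquad R>1.
\end{equation*}
The functions $\tilde f_i$ are even and satisfy \eqref{apriori}, so $w+\tau v\in\mathcal K$ for $\tau\in[0,1]$. Along this segment $f_i^0e^{w_i+\tau v_i}\leq1$, and $v$ is bounded and supported in an annulus. We may therefore differentiate under the integrals, and \eqref{derivative} gives
\begin{equation*}
0\leq E_\sigma'(w)v=\sum_in_i\int_{\{1/R\leq|k|\leq R\}}\Big(\frac{f_i}{\tilde f_i}-1\Big)\log\frac{\tilde f_i}{f_i}\,dk.
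\end{equation*}
The integrand is negative wherever $f_i\neq\tilde f_i$. As $R$ is arbitrary, $f=\tilde f$ almost everywhere. Hence $\tilde f$ solves \eqref{system} at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence and uniqueness are given by Proposition \ref{prop:convex}. For $\sigma=0$ the solution is the one in Propositions \ref{prop:existence} and \ref{prop:asymptotics}. Taking $A=1/A_1$ we have $A_3=\beta A^2$, and it only remains to undo the normalization $\kappa=Y=1$.
\end{proof}

\section{Uniform estimates for small stress}\label{section:estimates}

We measure the size of $w$ with the even convex function $H(x)=\sqrt{1+x^2}-1$. It satisfies $H(2x)\leq4H(x)$, and for all real $x,y$,
\begin{equation}\label{H}
\begin{gathered}
H(x+y)\leq2H(x)+2H(y),\qquad \min\{1,|x|\}^2\leq CH(x),\\
\psi(x)\asymp H(x)+e^x\one_{\{x>1\}}.
\end{gathered}
\end{equation}

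\subsection{A Hardy type inequality}

The weights $f_i^0$ in the second term of $\Q$ vanish at the origin. The next lemma shows that the first term makes up for this.

\begin{lemma}\label{lem:hardy}
There is a constant $C$ such that
\begin{equation*}
\sum_i\int_{\R^2}H(w_i)\,dk\leq C\Q(w)\qquad\text{for all }w\in\A.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $i$, identify $\R^2$ with $\mathbb C$, and let $\Sigma=\{z:2\leq|z|\leq3,\ |\Imag z|\geq1\}$. For $x\in B_1\setminus\{0\}$ and $z\in\Sigma$, put $y=zx$ and consider the triangles $p,p'$ given by
\begin{equation*}
(p_i,p_j,p_l)=\Big(-x,\frac{x+y}2,\frac{x-y}2\Big),\qquad (p'_i,p'_j,p'_l)=\Big(-y,\frac{x+y}2,\frac{y-x}2\Big).
\end{equation*}
Since $w$ is even, $w_i(x)=w_i(y)+\bar w(p)-\bar w(p')$. By \eqref{H},
\begin{equation}\label{two-triangles}
H(w_i(x))\leq2H(w_i(zx))+4H(\bar w(p))+4H(\bar w(p')).
\end{equation}
All sides of $p$ and $p'$ have length between $|x|/2$ and $3|x|$, and $|p_j\wedge p_l|=|p'_j\wedge p'_l|\geq|x|^2/2$. By \eqref{theta}, the density of $\mu$ at $p$ and at $p'$ is at least $c|x|^{-2}$. The maps $(x,z)\mapsto p$ and $(x,z)\mapsto p'$ are injective, with Jacobian $|x|^2/4$. So the image of $dx\,dz$ under either map is at most $C\mu$.

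Now integrate \eqref{two-triangles} over $x\in B_1$ and average over $z\in\Sigma$. Since $|z|^{-2}\leq\frac14$, we get
\begin{equation*}
\int_{B_1}H(w_i)\,dk\leq\frac12\int_{\R^2}H(w_i)\,dk+C\int H(\bar w)\,d\mu.
\end{equation*}
Outside $B_1$ we have $f_i^0\geq c$, so the integral of $H(w_i)$ there is at most $C\Q(w)$. Finally, $\int_{\R^2}H(w_i)\,dk$ is finite because $w_i\in L^2$, so the first term on the right can be absorbed.
\end{proof}

\subsection{The rescaled problem}

Fix $\sigma\geq0$, $\sigma\neq0$. Constants may now depend on $\sigma$, but not on $\lambda$. For $\lambda$ small, let
\begin{equation*}
\ve=(A_1\lambda)^{\frac1{2-\eta}}\leq1,\qquad v_i^\ve(k)=\log\frac{f_i^{\lambda\sigma}(\ve k)}{f_i^0(\ve k)}.
\end{equation*}
We introduce the measures
\begin{equation*}
d\mu_*=\beta\,W(p)\prod_i|p_i|^{\eta_i}\,dp,\qquad d\nu=\hat\sigma(k)|k|^\eta\,dk\leq C|k|^{\eta-2}\,dk.
\end{equation*}
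By Proposition \ref{prop:convex} and \eqref{theta}, $v^\ve$ minimizes over $\A$ the functional
\begin{equation*}
\E_\ve(v):=\ve^{-2}E_{\lambda\sigma}\big(v(\cdot/\ve)\big)=\Q_\ve(v)+2\int\theta_1(\ve k)\,(e^{v_1}-1)\,d\nu,
\end{equation*}
where
\begin{equation*}
\Q_\ve(v):=\ve^{-2}\Q\big(v(\cdot/\ve)\big)=\int\psi(\bar v)\prod_i\theta_i(\ve p_i)\,d\mu_*+\sum_in_i\int f_i^0(\ve k)\,\psi(v_i)\,dk.
\end{equation*}

We will need one property of $\hat\sigma$. If $\vartheta$ is the angle between $k$ and an eigenvector of $\sigma$ with positive eigenvalue, then $\hat\sigma(k)\geq c|k|^{-2}\cos^2\vartheta$. Thus
\begin{equation}\label{sigma-integrable}
|k|^{-2}\min\{1,1/\hat\sigma\}\leq|k|^{-2}\hat\sigma^{-1/4}\leq C|k|^{-3/2}|\cos\vartheta|^{-1/2}\in L^1(B_1).
\end{equation}

\begin{proposition}\label{prop:estimates}
Uniformly for $\ve\in(0,1]$, we have:
\begin{itemize}
\item[\emph{i.}] $\E_\ve(v^\ve)\geq-C$ and $\Q_\ve(v^\ve)\leq C$;
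\item[\emph{ii.}] $e^{v_i^\ve(k)}\leq C\max\{1,|k|^{-\eta_i}\}$ and $\int_{\R^2}\psi(v_i^\ve)\,dk\leq C$;
\item[\emph{iii.}] the functions $|k|^{\eta-2}|e^{v_1^\ve}-1|$ are bounded by a fixed function in $L^1_{\mathrm{loc}}(\R^2)$, and
\begin{equation*}
\int_{\{|k|>R\}}|k|^{\eta-2}\,|e^{v_1^\ve}-1|\,dk\leq CR^{\eta-1}\qquad\text{for }R\geq1.
\end{equation*}
\end{itemize}
\end{proposition}

\begin{proof}
Let $N=\sum_i\int H(v_i^\ve)\,dk$, which is finite. Lemma \ref{lem:hardy} gives $N\leq C\Q_\ve(v^\ve)$. Since $0<\eta<1$, the function $|k|^{\eta-2}$ lies in $L^1(B_1)$ and in $L^2(\R^2\setminus B_1)$. By \eqref{H} and the Cauchy--Schwarz inequality,
\begin{equation*}
0\geq\E_\ve(v^\ve)\geq\Q_\ve(v^\ve)-C\int|k|^{\eta-2}\min\{1,|v_1^\ve|\}\,dk\geq\Q_\ve(v^\ve)-C-CN^{1/2}.
\end{equation*}
It follows that $N\leq C$, and then that \emph{i} holds.

For \emph{ii} we return to the original variables. Write $f=f^{\lambda\sigma}$ and $w=v^\ve(\cdot/\ve)$, so that $\int H(w_i)\,dk\leq C\ve^2$. Let $0<|k|\leq1$ and $\rho=\max\{|k|,\ve\}$. The set
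\begin{equation*}
\Omega=\{q\in\mathcal C(k):2\rho\leq|q|\leq3\rho\}
\end{equation*}
has area $c\rho^2$. By Jensen's inequality for $H$, the averages of $w_j(q)$ and $w_l(k-q)$ over $q\in\Omega$ are bounded. On $\Omega$ we have $\rho\leq|k-q|\leq4\rho$, so by \eqref{W-lower} and \eqref{theta},
\begin{equation*}
W(q,k-q,-k)\,f_j^0(q)f_l^0(k-q)\geq c\rho^{-2-\eta_i}.
\end{equation*}
Jensen's inequality for the exponential now gives $\B(f_j,f_l)(k)\geq c\rho^{-\eta_i}$. By \eqref{system}, $f_i(k)\leq C\rho^{\eta_i}$, that is, $e^{w_i(k)}\leq C(\rho/|k|)^{\eta_i}$. For $|k|\geq1$ we simply use $e^{w_i}\leq1/f_i^0\leq C$. This proves the pointwise bound in \emph{ii}. Combined with \eqref{H}, it gives
\begin{equation*}
\psi(v_i^\ve)\leq CH(v_i^\ve)+C|k|^{-\eta_i}\one_{B_1},
\end{equation*}
and the integral bound follows because $\eta_i<2$.

Finally, \eqref{system} gives $\lambda\hat\sigma f_1\leq1$, which after rescaling is $\hat\sigma(k)|k|^\eta\theta_1(\ve k)e^{v_1^\ve}\leq1$. Together with \emph{ii}, this shows that $|k|^\eta e^{v_1^\ve}\leq C\min\{1,1/\hat\sigma\}$ on $B_1$. Then \eqref{sigma-integrable} provides the dominating function on $B_1$. Outside $B_1$ we have $v_1^\ve\leq C$, hence $|e^{v_1^\ve}-1|\leq C\min\{1,|v_1^\ve|\}$. The rest of \emph{iii} follows from the Cauchy--Schwarz inequality and $N\leq C$.
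\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{section:hooke}

The integral \eqref{strain} converges absolutely at infinity by \eqref{apriori}. It converges absolutely at the origin by \eqref{theta}, \eqref{sigma-integrable} and the bound $f_1^\sigma\leq\min\{1,1/\hat\sigma\}$.

Let $\A_*$ be the convex set of those $v\in\A$ that have bounded support and satisfy $\int\psi(v_i)\,dk<\infty$ for all $i$. Define
\begin{equation*}
\E_*(v)=\int\psi(\bar v)\,d\mu_*+2\int(e^{v_1}-1)\,d\nu,\qquad \E_{\min}=\inf_{\A_*}\E_*.
\end{equation*}
We will show that suitable truncations of $v^\ve$ form a minimizing family for $\E_*$, and then use strict convexity.

\medskip

{\bf Step 1:} the upper bound. Let $v\in\A_*$ with $\E_*(v)<\infty$. By dominated convergence $\E_\ve(v)\to\E_*(v)$ as $\ve\to0$. Since $v^\ve$ is a minimizer,
\begin{equation}\label{limsup}
\limsup_{\ve\to0}\E_\ve(v^\ve)\leq\E_{\min}.
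\end{equation}
In particular $\E_{\min}>-\infty$, by Proposition \ref{prop:estimates}.

By \eqref{trilinear} and \eqref{homogeneous}, the image of $\mu_*$ under $p\mapsto p_i$ is $n_i\,dk$. So the choice $v_1=v_2=-\tau\one_{B_1}$, $v_3=0$, with $\tau>0$ small, gives $\E_*(v)\leq C\tau^2-c\tau$. Hence
\begin{equation}\label{negative}
\E_{\min}<0.
\end{equation}

\medskip

{\bf Step 2:} truncation. For $R\geq2$ let $u=v^\ve\one_{\{|k|\leq R\}}$, which belongs to $\A_*$. If $m(p)\leq R$, then $\bar u(p)=\bar v^\ve(p)$. If $m(p)>R$, then at most one side of $p$ is shorter than $1$. By Proposition \ref{prop:estimates}, at least two of the numbers $u_i(p_i)$ are then bounded above by a fixed constant. It follows from \eqref{H} that
\begin{equation*}
\psi(x+y)\leq C_L\big(\psi(x)+\psi(y)\big)\qquad\text{for all }x\in\R,\ y\leq L.
\end{equation*}
Applying this twice,
\begin{equation*}
\psi(\bar u(p))\leq C\sum_i\psi\big(v_i^\ve(p_i)\big)\one_{\{|p_i|\leq R\}}\qquad\text{if }m(p)>R.
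\end{equation*}
When $|p_i|\leq R<m(p)$, we have $m(p)=\max\{|p_j|,|p_l|\}$, and by \eqref{W-upper} the density of $\mu_*$ is at most $\beta|p_i|^{\eta_i}m(p)^{-2-\eta_i}$. Its integral in $p_j$ over this region is at most $C(|p_i|/R)^{\eta_i}$. Therefore
\begin{equation}\label{truncation}
\int\psi(\bar u)\,d\mu_*\leq\int_{\{m(p)\leq R\}}\psi(\bar v^\ve)\,d\mu_*+CZ_\ve(R),
\end{equation}
where
\begin{equation*}
Z_\ve(R)=\sum_i\int_{\{|k|\leq R\}}\Big(\frac{|k|}R\Big)^{\eta_i}\psi(v_i^\ve)\,dk.
\end{equation*}
By Tonelli's theorem and Proposition \ref{prop:estimates},
\begin{equation*}
\int_0^\infty Z_\ve(R)\,\frac{dR}R=\sum_i\frac1{\eta_i}\int\psi(v_i^\ve)\,dk\leq C.
\end{equation*}
So for small $\ve$ there is $R_\ve\in[\ve^{-1/4},\ve^{-1/2}]$ with $Z_\ve(R_\ve)\leq C/|\log\ve|$. Let $u^\ve$ be the truncation at this radius.

Since $\ve R_\ve\to0$, we have $\theta_i(\ve k)=1+o(1)$ uniformly for $|k|\leq R_\ve$. As $\Q_\ve(v^\ve)\leq C$, inequality \eqref{truncation} gives
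\begin{equation*}
\int\psi(\bar u^\ve)\,d\mu_*\leq\Q_\ve(v^\ve)+o(1).
\end{equation*}
Since also $R_\ve\to\infty$, part \emph{iii} of Proposition \ref{prop:estimates} gives
\begin{equation*}
\int(e^{u_1^\ve}-1)\,d\nu=\int\theta_1(\ve k)(e^{v_1^\ve}-1)\,d\nu+o(1).
\end{equation*}
Thus $\E_*(u^\ve)\leq\E_\ve(v^\ve)+o(1)$. By \eqref{limsup}, we conclude that $\E_*(u^\ve)\to\E_{\min}$.

\medskip

{\bf Step 3:} convergence. The first term of $\E_*$ is convex, and
\begin{equation*}
e^x+e^y-2e^{(x+y)/2}=(e^{x/2}-e^{y/2})^2.
\end{equation*}
Evaluating $\E_*$ at $\frac12(u^\ve+u^{\ve'})\in\A_*$, we find
\begin{equation*}
\int\big(e^{u_1^\ve/2}-e^{u_1^{\ve'}/2}\big)^2\,d\nu\leq\tfrac12\E_*(u^\ve)+\tfrac12\E_*(u^{\ve'})-\E_{\min}\to0\qquad\text{as }\ve,\ve'\to0.
\end{equation*}
The density of $\nu$ is positive almost everywhere. Hence $e^{v_1^\ve}$ converges, in Lebesgue measure on bounded sets, to a function $\zeta$ that depends only on $\sigma$ and $d_c$. By part \emph{iii} of Proposition \ref{prop:estimates},
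\begin{equation}\label{L1}
|k|^{\eta-2}\,\theta_1(\ve k)\,(1-e^{v_1^\ve})\to|k|^{\eta-2}(1-\zeta)\qquad\text{in }L^1(\R^2).
\end{equation}

After the change of variables $k\mapsto\ve k$, formula \eqref{strain} becomes
\begin{equation*}
\e(\lambda\sigma)=\frac{d_cA_1\ve^\eta}{8\pi^2}\int_{\R^2}\frac{k\otimes k}{|k|^2}\,|k|^{\eta-2}\,\theta_1(\ve k)\,(1-e^{v_1^\ve})\,dk.
\end{equation*}
Recall that $\ve^\eta=(A_1\lambda)^{\eta/(2-\eta)}$. By \eqref{L1},
\begin{equation*}
\lambda^{-\frac\eta{2-\eta}}\,\e(\lambda\sigma)\to\e_*(\sigma):=\frac{d_cA_1^{2/(2-\eta)}}{8\pi^2}\int_{\R^2}\frac{k\otimes k}{|k|^{4-\eta}}\,(1-\zeta)\,dk.
\end{equation*}
The number $\tr(\sigma\,\e_*(\sigma))$ is a positive multiple of $\int(1-\zeta)\,d\nu$. Since $\Q_\ve\geq0$, we obtain from \eqref{L1}, \eqref{limsup} and \eqref{negative} that
\begin{equation*}
-2\int(1-\zeta)\,d\nu\leq\limsup_{\ve\to0}\E_\ve(v^\ve)\leq\E_{\min}<0.
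\end{equation*}
This proves the theorem for $\kappa=Y=1$. The general case follows from the scaling at the beginning of Section \ref{section:existence}. For $\sigma=\operatorname{diag}(1,0)$ we have $\e_*(\sigma)_{11}=\tr(\sigma\,\e_*(\sigma))>0$, so the Poisson ratio converges to $-\e_*(\sigma)_{22}/\e_*(\sigma)_{11}$, which depends only on $d_c$.
\qed

\end{document}
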